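# Minimum Scan Cover in Three Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Minimum Scan Cover (MSC), the vertices of a geometric graph rotate at unit speed, and an edge is scanned when its endpoints point at each other. The task is to scan all edges as early as possible. Fekete, Kleist, and Krupke introduced the problem as a model of satellite communication and showed that, on the line and in the plane, it is governed by the chromatic number. We study the three-dimensional case, which motivated the problem and has remained largely open.

We prove that every graph on $n$ points in $\mathbb R^3$ can be scanned in time $O(\sqrt n\log n)$. This matches the known lower bound $\Omega(\sqrt n)$ up to the logarithm; the previous upper bound was linear. We also show that MSC in 3D is hard for reasons unrelated to coloring. For some $\gamma>0$, it is NP-hard to approximate within $\Delta^\gamma$ on graphs of large constant maximum degree $\Delta$, and it has no $n^{\gamma/\log\log n}$-approximation under the Exponential Time Hypothesis. Both statements hold for bipartite graphs whose two classes are separated by a plane. On the positive side, we give a randomized $O(\Delta^{1/3+\varepsilon}\log n)$-approximation for all graphs in 3D.

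## 1 Introduction

Two satellites that communicate through a narrow beam have to aim at each other, and turning towards a new partner takes time. A swarm with many prescribed links therefore faces many traveling salesman problems at once, one on the sphere of directions of each satellite. These tours are coupled, because both ends of a link must be ready at the same moment.

Fekete, Kleist, and Krupke [7] formalized this task as Minimum Scan Cover. In the plane, they resolve the coupling by letting all vertices rotate in step. One revolution scans any bipartite graph, and what remains is essentially graph coloring. In space, no motion of bounded length passes through all directions, and this method breaks down.

Two basic questions arise. Can the vertices always be coordinated so that the worst graph takes about as long as the worst star? And can good schedules be computed once coloring is no obstacle, that is, for bipartite graphs? We answer the first question positively, up to a logarithmic factor, and the second negatively.

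### 1.1 Problem Definition

An instance is a simple graph $G=(V,E)$ on $n$ distinct points of $\mathbb R^3$, with maximum degree $\Delta$. For adjacent edges $e,f$, let $\alpha(e,f)\in[0,\pi]$ be their angle at the common vertex. A *scan cover* is a map $S:E\to\mathbb R_{\ge0}$ with $|S(e)-S(f)|\ge\alpha(e,f)$ for all adjacent $e,f$. Its *length* is $\max_e S(e)$, and $\mathrm{OPT}$ is the minimum length.

Scan covers of vertex-disjoint graphs can run in parallel, and any two scan covers can be concatenated with a pause of $\pi$. If a construction scans an edge repeatedly, we keep its first scan.

We write points as $p=(p',p_3)$, with $p'\in\mathbb R^2$ and *height* $p_3$. The Euclidean norm is $|\cdot|$, the maximum norm is $\|\cdot\|$, and logarithms are binary. A graph is *layered* if its vertices are divided into *lower* and *upper* ones and every edge rises strictly from a lower to an upper vertex. The *slope* of an edge $ab$ is
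$$\sigma(ab)=\frac{b'-a'}{b_3-a_3}\in\mathbb R^2 .$$
Adjacent edges of a layered graph satisfy
$$\alpha(e,f)\le|\sigma(e)-\sigma(f)|,\qquad\text{and}\qquad \alpha(e,f)\ge\tfrac13|\sigma(e)-\sigma(f)|\quad\text{if }\sigma(e),\sigma(f)\in[-1,1]^2. \tag{1}$$
The first bound holds because radial projection from the plane at height 1 to the unit sphere does not increase lengths. The second follows by expressing $\sin\alpha(e,f)$ through the cross product of $(\sigma(e),1)$ and $(\sigma(f),1)$.

A *slope schedule* is a scan cover for the cost $|\sigma(e)-\sigma(f)|$. By (1), it is also a scan cover for the angular cost.

### 1.2 Overview of Results and Organization

In Section 2, we construct a scan cover of length $O(\sqrt n\log n)$ for every graph in 3D (Theorem 3). The worst-case scan time is thus determined up to a factor of $\log n$.

In Section 3, we obtain scan covers of length $O(\Delta^{1/2+\varepsilon}\log n)$ and an $O(\Delta^{1/3+\varepsilon}\log n)$-approximation (Theorem 6).

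In Section 4, we prove that a polynomial dependence on $\Delta$ is unavoidable even for bipartite graphs, unless P = NP. Under standard stronger assumptions, we obtain almost polynomial hardness in $n$ (Theorem 10). The construction also shows, unconditionally, that coordination can cost a factor $n^{\Omega(1)}$ over the longest tour of a single vertex (Corollary 11). The exponents in this section are small, and we do not optimize them.

### 1.3 Related Work

For bipartite graphs in 2D, Fekete, Kleist, and Krupke [7] give a $4.5$-approximation and hardness below $3/2$. For general graphs, they exclude constant factors already in 1D, by a reduction from coloring. In 3D, they exhibit stars that need time $\Omega(\sqrt n)$. They also give a $2.5$-approximation for trees and an $O(A)$-approximation for graphs of arboricity $A$, which is linear in $n$ for dense graphs. Buchin et al. [1] study energy objectives and practical solvers in 1D and 2D. We know of no earlier general upper bound in 3D below the $O(n)$ given by edge coloring, and of no superconstant hardness for bipartite graphs, even with abstract metric costs.

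Our upper bounds use the strip method for short tours (Few [8]), shifted hierarchical grids (Chan [2]), and the idea of semi-separated pairs (Varadarajan [13]). Meeting on a common color by shared randomness is familiar from channel rendezvous; see Chen et al. [3].

Our reduction starts from the gap version of 3-coloring [4, 11] and parallel repetition [12]. Permuting colors, so that all labels are covered by correct solutions, is the approach of Feige et al. [4], in the spirit of Feige and Kilian [5]. Projecting only a few coordinates is the smoothing technique of Khot [9]; see also [6]. The geometric step counts points that lie on three independent lines, as in the joints problem, by the Loomis–Whitney inequality [10].

## 2 Worst-Case Scan Time

We first treat two thin horizontal slabs, then a cluster and the points far from it, and finally arbitrary point sets.

### 2.1 Two Thin Slabs

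The idea is to cut both sets into pieces, let the pieces meet in a round-robin, and recurse. Each pair of pieces is cut according to how it looks along its own line of sight. In thin slabs, adjusting this line of sight changes the picture very little.

**Lemma 1.** *Let $A\subset[0,\frac12]^2\times[z_A,z_A+\eta]$ and $B\subset[0,\frac12]^2\times[z_B,z_B+\eta]$ have at most $n\ge2$ points each, where $\eta\le1/\log^2n$ and $z_B\ge z_A+2$. The complete bipartite graph between $A$ and $B$ has a slope schedule of length $O(\sqrt n)$.*

*Proof.* We may assume that $n$ is large. Let $h$ be the largest integer with $h^{2h}\le2n$. Put $k=\lceil(2n)^{1/(2h)}\rceil$ and $N=k^{2h}$. Then $h\le k$ and $2n\le N\le 2n(1+1/h)^{2h}=O(n)$. Moreover, $k=O(h)=O(\log n/\log\log n)$. Hence $15\le k\le\log n$ and $\eta\le1/k^2$.

For $y\in\mathbb R^2$, define the *$y$-shadows* of $a\in A$ and $b\in B$ by
$$a^y=a'-(a_3-z_A)y,\qquad b^y=b'-(b_3-z_B)y .$$
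They satisfy
$$\|p^y-p^{\tilde y}\|\le\|y-\tilde y\|/k^2\qquad\text{and}\qquad (z_B-z_A)\,\sigma(ab)=b^{\sigma(ab)}-a^{\sigma(ab)}. \tag{2}$$

The *weight* of a point set $X$ together with a rectangle $R$ is $|X|/N+\operatorname{area}(R)$. Let $0\le i\le h$ and $w=k^{-i}$. Nonempty sets $X\subseteq A$ and $Y\subseteq B$ form an *$i$-pair* if there is a vector $y$ such that:

- (a) $\|\sigma(ab)-y\|\le3w$ for all $a\in X$ and $b\in Y$;
- (b) the $y$-shadows of $X$ lie in an axis-parallel rectangle $R$ with sides at most $2w$, where $(X,R)$ has weight at most $(1+15/k)w^2+1/N$, and the same holds for $Y$.

The pair $(A,B)$ is a $0$-pair with $y=0$. Let $T_i$ be the largest optimal length of a slope schedule for an $i$-pair. An $h$-pair has at most three points on each side, so $T_h=O(k^{-h})$.

Now consider an $i$-pair with $i<h$. Put $\bar w=w/k$, so that $N\bar w^2\ge1$. By (a) and (2), the vector $(z_B-z_A)\sigma(ab)$ is within $6w/k^2\le\bar w/2$ of $b^y-a^y$. Any two edges of the pair therefore satisfy
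$$\|\sigma(ab)-\sigma(\tilde a\tilde b)\|\le\|a^y-\tilde a^y\|+\|b^y-\tilde b^y\|+\bar w. \tag{3}$$

*Cutting.* Cover the rectangle $R$ of $X$ by at most $2k$ stacked strips of thickness exactly $\bar w$. This adds area at most $2k\bar w^2$. Sweep the strips in order, alternately from the left and from the right, collecting the shadows one at a time. Close the current piece as soon as its weight reaches $\bar w^2$ or its strip ends.

Each piece consists of a subset of $X$ and a possibly degenerate rectangle. Its weight is at most $\bar w^2+1/N$. Its area is at most $\bar w^2$, so both sides are at most $\bar w$. Consecutive rectangles touch. At most one piece per strip has weight below $\bar w^2$, so the number of pieces is at most
$$(k^2+15k+1+2k)+2k\le k^2+20k .$$

Append empty pieces to obtain $X_0,\dots,X_{P-1}$ with $P=k^2+22k$. Points whose pieces have cyclic distance $j$ have shadows within $(j+1)\bar w$ in the maximum norm. Indeed, either a chain of $j+1$ touching rectangles joins them, or the shorter way around passes all appended pieces. In the latter case, $j\bar w\ge2k\bar w=2w$. Define $Y_0,\dots,Y_{P-1}$ in the same way.

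*Any nonempty pieces $X_s,Y_t$ form an $(i+1)$-pair.* Let $\tilde y$ be the slope of one edge between them. Condition (a) follows from (3). Passing from $y$ to $\tilde y$ moves each shadow by at most $3w/k^2=3\bar w/k$. Enlarge the two rectangles by this amount on every side. Their sides stay below $2\bar w$, and each area grows by at most $(12/k+36/k^2)\bar w^2\le15\bar w^2/k$. This gives (b).

*Scheduling.* In round $t=0,\dots,P-1$, scan all pairs $(X_s,Y_{(s+t)\bmod P})$ in parallel. Allot time $T_{i+1}$ to each round, followed by a pause of $5\bar w$.

Suppose two adjacent edges lie $j\ge1$ rounds apart. Their other endpoints lie in pieces at cyclic distance at most $j$. By (3), their cost is at most $\sqrt2(j+2)\bar w\le5j\bar w$. The schedule is therefore valid, and
$$T_i\le P\,\bigl(T_{i+1}+5k^{-(i+1)}\bigr).$$
Since $h\le k$, we obtain $T_0=O\bigl((P/k)^h\bigr)=O\bigl((k+22)^h\bigr)=O(k^h)=O(\sqrt n)$. ∎

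### 2.2 Arbitrary Point Sets

**Lemma 2.** *Let $Q$ be an axis-parallel cube of side $s$. Suppose that every edge of a graph on at most $n\ge2$ points has the form $ab$ with $a\in Q$ and $\|b-a\|\ge3s$. Then the graph has a scan cover of length $O(\sqrt n\log n)$.*

*Proof.* Divide the edges into six classes by the coordinate and the sign with which $\|b-a\|$ is attained, and treat the classes consecutively. After a similarity transformation, $Q=[0,1]^2\times[1,2]$ and every edge of the class has $b_3-a_3=\|b-a\|\ge3$. Thus $b_3\ge4$, and every endpoint $p$ satisfies $\|p'\|\le p_3$.

Apply the projective map $p\mapsto(p'/p_3,\,1/p_3)$. It sends the line $\{(x+z\sigma,z)\}$ of slope $\sigma$ to the line $\{(\sigma+zx,z)\}$ of slope $x$. Two lines through a common point $p$ with $p_3\ge1$ satisfy $x-\tilde x=p_3(\tilde\sigma-\sigma)$. Hence the map does not decrease the slope cost of adjacent edges, and a slope schedule for the image is a scan cover of the original graph.

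The images of the two sides lie in $[-1,1]^2\times(0,\frac14]$ and $[-1,1]^2\times[\frac12,1]$. Scale horizontally by $\frac14$ and vertically by $8$, and translate. This divides all slopes by $32$ and places the sides in $[0,\frac12]^2\times(0,2]$ and $[0,\frac12]^2\times[4,8]$.

Sort each side by height. Cut it into $O(\log^2n)$ groups, each with at most $\lceil n/\log^2n\rceil$ points and vertical extent at most $1/\log^2n$. By Lemma 1, each pair of groups takes time $O(\sqrt n/\log n)$. A round-robin with $O(\log^2n)$ rounds and constant pauses completes the schedule. ∎

**Theorem 3.** *Every graph on $n$ points in $\mathbb R^3$ has a scan cover of length $O(\sqrt n\log n)$, which can be computed in deterministic polynomial time.*

*Proof.* Translate the points into the positive orthant. For $j\in\{0,1,2,3\}$ and $\ell\in\mathbb Z$, consider the grid of half-open cubes bounded by the planes with a coordinate in $5^\ell(\mathbb Z+j/4)$. For fixed $j$, these grids are nested, and a sufficiently large cell contains all points.

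Given an edge $ab$, choose $\ell$ with $4\|a-b\|<5^\ell\le20\|a-b\|$. In each coordinate, at most one multiple of $5^\ell/4$ lies between $a$ and $b$. So for some $j$, both endpoints lie in a common cell of side at most $20\|a-b\|$. Assign the edge to such a $j$, and treat the four classes consecutively.

Fix $j$. Take the smallest cell with more than $n/2$ points, and let $Q$ be the most populated of its $125$ children. Then $Q$ contains between $n/250$ and $n/2$ points. Let $s$ be its side.

If an edge $ab$ of the class has exactly one endpoint in $Q$, every cell containing both endpoints has side at least $5s$. Hence $\|a-b\|\ge s/4$. We divide $Q$ into $12^3$ cubes of side $s/12$ and scan all these edges by $12^3$ applications of Lemma 2.

The remaining edges lie inside or outside $Q$, and we scan the two parts recursively in parallel. The length satisfies $T(n)\le T(\frac{249}{250}n)+O(\sqrt n\log n)$, which gives the bound. All steps, including those of Lemmas 1 and 2, are explicit and take polynomial time. ∎

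The stars of [7] show that Theorem 3 is tight up to the factor $\log n$.

## 3 Approximation for General Graphs

We now let vertices meet in small cells of the slope plane, which serve as colors. A vertex may have most of its edges in one cell. The next lemma spreads out such edges at the price of a logarithm.

**Lemma 4.** *Let the edges of a layered graph of maximum degree at most $\Delta$ be colored so that each vertex meets at most $q\ge2$ colors. We can sample a subgraph of maximum degree at most $\lceil\Delta/q\rceil$ in which each vertex meets at most one color, and which contains each edge with probability $\Omega(1/(q\log q))$.*

*Proof.* For a color $c$ at $v$, let $d(v,c)$ be the number of its edges at $v$. Let $r(v,c)$ be the least number in $\{1,2,4,\dots\}$ that is at least $8q\,d(v,c)/\Delta$. Then $r(v,c)\le16q$ and $\sum_c r(v,c)\le17q$.

Each vertex $v$ draws an independent uniform key $x_v$ modulo a fixed power of two that is at least $16q$. An edge $uv$ of color $c$, with $u$ lower, receives the *refined color*
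$$\bigl(c,\ r(u,c),\ r(v,c),\ x_v\bmod r(u,c),\ x_u\bmod r(v,c)\bigr).$$
Every vertex meets at most $Q=17q(1+\log(16q))$ refined colors. Select each refined color independently with probability $1/(4Q)$. Keep an edge if

1. at each of its endpoints, at most $\lceil\Delta/q\rceil$ edges have its refined color, and
2. its refined color is selected, and no other refined color at its endpoints is selected.

The resulting subgraph has the required form. For a fixed edge $uv$, the expected number of other edges at $u$ with the same refined color is at most $d(u,c)/r(u,c)\le\Delta/(8q)$, and likewise at $v$. By Markov's inequality, the first condition holds with probability at least $3/4$. For any choice of keys, the second holds with probability at least $1/(8Q)$. ∎

**Lemma 5.** *Fix $\varepsilon>0$. Let a layered graph have maximum degree at most $\Delta$ and all slopes in a square of side $w$. We can sample a subgraph, together with a slope schedule of length at most $w$, that contains each edge with probability $\Omega(\Delta^{-1/2-\varepsilon})$.*

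*Proof.* For maximum degree at most $4^i$, we achieve probability at least $2^{-i}f_i$, with numbers $f_i\le1$ defined inductively. For $i\le3$, scan a random class of a greedy edge coloring at time $0$, and let $f_i=1/127$.

For $i\ge4$, put $k=2^{\lfloor i/2\rfloor}$ and $j=\lceil i/2\rceil$. Divide the square into $k^2$ subsquares, use them as colors, and apply Lemma 4. Each component of the result has maximum degree at most $4^j$ and all slopes in a square of side $w/k$.

On all components in parallel, run $k/4$ independent recursive samples, separated by pauses of $2w/k$. The length is at most $w$. Since $(k/4)2^{-j}f_j\le1$, a surviving edge is scanned with probability at least $(k/8)2^{-j}f_j$.

We may therefore take $f_i=c_0f_j/i$ for a small absolute constant $c_0>0$. This gives $f_i\ge2^{-O(\log^2i)}$, which proves the claim. ∎

For a vertex $v$, consider a minimum spanning tree on the set of its incident edges, with distances $\alpha$. Let $L$ be the largest weight of such a tree over all $v$. Then $L\le\mathrm{OPT}$, and adjacent edges form an angle of at most $L$.

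**Theorem 6.** *Fix $\varepsilon>0$. For every graph in 3D, randomized polynomial-time algorithms find, with high probability, a scan cover of length $O(\Delta^{1/2+\varepsilon}\log n)$ and a scan cover of length $O(\Delta^{1/3+\varepsilon}\log n)\cdot\mathrm{OPT}$.*

*Proof.* Both algorithms consist of independent passes. A pass declares a random coordinate to be the height and marks each vertex as lower or upper at random. It retains the edges that rise from a lower to an upper vertex with slope in $[-1,1]^2$. Each edge is retained with probability at least $1/12$.

For the first bound, apply Lemma 5 with $w=2$ in each pass. With high probability, $O(\Delta^{1/2+\varepsilon}\log n)$ passes scan all edges.

For the second bound, we may assume $L>0$. Put $q=\lceil\Delta^{1/3}\rceil$ and color each retained edge by the cell that contains its slope in a grid of side $L/q$. By (1) and tree doubling, the slopes at a vertex lie on a curve of length at most $6L$. Hence each vertex meets $O(q)$ colors. Lemma 4 yields a subgraph of maximum degree at most $q^2$, each of whose components has its slopes in one cell.

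Apply Lemma 5 independently $q$ times to every component, with pauses of $2L/q$. The pass takes time at most $3L$ and scans each edge of the graph with probability
$$\Omega\Bigl(\frac1{q\log(2q)}\cdot q\cdot q^{-1-2\varepsilon}\Bigr)=\Omega(\Delta^{-1/3-\varepsilon}).$$
Thus $O(\Delta^{1/3+\varepsilon}\log n)$ passes, separated by pauses of $L$, suffice with high probability. ∎

## 4 Hardness for Bipartite Graphs

In our reduction, a short time window of a schedule assigns lists of labels to the variables of a Label Cover instance, separately at every point of a lattice box. A schedule could try to cheat by using long lists at a few points. The geometry of $\mathbb R^3$ limits this: it bounds the $3/2$-th moment of the list sizes. We first build a Label Cover instance for which this moment is enough.

### 4.1 Label Cover with Lists

There is an $\varepsilon_0\in(0,\frac16]$ for which the following problem is NP-hard [4, 11]. Given a graph $H$ of maximum degree at most $5$, decide whether $H$ is 3-colorable or *far*, meaning that every 3-coloring leaves at least an $\varepsilon_0$-fraction of the edges monochromatic.

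Consider the game in which one player receives a random edge of $H$ and colors its ends differently, while the other receives a random endpoint of that edge and colors it. They win if they agree. If $H$ is far, the value is at most $1-\varepsilon_0/2$. By Raz's theorem [12], the $r$-fold parallel repetition then has value at most $2^{-\beta r}$, for an absolute constant $\beta\in(0,1]$.

Fix an integer constant $T$ with $1+(2T)^{-1/3}\le2^{\beta/440}$, and put
$$q=\lfloor2^{\beta r/220}\rfloor,\qquad K=6^{Tr},\qquad k=K/2^r,\qquad s=(2T)^r .$$
We take $r$ large enough that
$$q\ge2,\qquad \bigl(1+(2T)^{-1/3}\bigr)^r\le q,\qquad 8q^3\le\sqrt K. \tag{4}$$

Orient the edges of $H$. A permutation $\varphi\in S_3$ encodes the proper coloring of an edge that gives color $\varphi(1)$ to its tail and $\varphi(2)$ to its head.

Let $U=E(H)^{Tr}$, with the coordinates divided into $r$ blocks of size $T$. The *labels* of $u\in U$ are the $K$ elements of the group $\Gamma=S_3^{Tr}$. A *neighbor* $v$ of $u$ arises by choosing one coordinate in each block and replacing its edge by one of the two endpoints. Thus $u$ has $s$ neighbors.

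A label of $v$ specifies a color for each vertex entry and a permutation for each edge entry. There are $k$ such labels, which we identify arbitrarily with $\mathbb Z_k$. Let $\pi_{uv}:\Gamma\to\mathbb Z_k$ be the natural restriction of labels.

If $H$ is far, any labeling satisfies at most a $2^{-\beta r}$-fraction of the constraints $\pi_{uv}$. Indeed, once the chosen coordinates and the edges in all other coordinates are fixed, a labeling yields a strategy for the repeated game.

Suppose each $v$ has a list $\Lambda(v)\subseteq\mathbb Z_k$. A label $a\in\Gamma$ is *supported at $u$* if $\pi_{uv}(a)\in\Lambda(v)$ for at least $s/q$ neighbors $v$. Let $M_u$ be the number of labels supported at $u$.

**Lemma 7.** *Let $H$ be far. Let the lists be random, with any joint distribution satisfying $\mathbb E|\Lambda(v)|^{3/2}\le q^9$ for every $v$. Then $\mathbb E M_u\le2/q^2$, where $u\in U$ is uniform and independent of the lists.*

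*Proof.* First fix the lists and $u$. Let $\ell_u$ be the average of $|\Lambda(v)|$ over the neighbors of $u$. Let $\rho(a,\tilde a)$ be the probability that $\pi_{uv}(a)=\pi_{uv}(\tilde a)$ for a random neighbor $v$.

This probability is a product over the blocks. For fixed $a$, the factor of a block is $1$ if $\tilde a$ agrees with $a$ on that block. It is $1/(2T)$ for exactly $2T$ other values of the block, and $0$ otherwise. By (4),
$$\sum_{\tilde a}\rho(a,\tilde a)^{4/3}=\bigl(1+(2T)^{-1/3}\bigr)^r\le q .$$

Let $X$ be the set of labels supported at $u$, and let $n_v(b)$ count the $a\in X$ with $\pi_{uv}(a)=b$. The inequalities of Cauchy–Schwarz and Hölder give
$$\Bigl(\frac{M_u}q\Bigr)^2\le\Bigl(\mathbb E_v\sum_{b\in\Lambda(v)}n_v(b)\Bigr)^2\le\ell_u\,\mathbb E_v\sum_bn_v(b)^2=\ell_u\sum_{a,\tilde a\in X}\rho(a,\tilde a)\le\ell_u\,M_u^{5/4}q^{3/4}.$$
Hence $M_u\le q^4\ell_u^{4/3}$. We now distinguish two cases.

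If $\ell_u>q^{90}$, then $M_u\le q^{-11}\ell_u^{3/2}$. By Jensen's inequality, $\mathbb E\ell_u^{3/2}\le q^9$. So this case contributes at most $q^{-2}$ to $\mathbb EM_u$.

For the other case, fix the lists and let $U'$ consist of all $u$ with $\ell_u\le q^{90}$ and $M_u\ge1$. Give each $u\in U'$ a supported label, give each $v$ with a nonempty list a uniformly random label from it, and label the rest arbitrarily.

For $u\in U'$, at most $s/(2q)$ neighbors have lists longer than $2q^{91}$. The expected fraction of satisfied constraints at $u$ is therefore at least $1/(4q^{92})$. It follows that
$$|U'|/|U|\le4q^{92}2^{-\beta r}\le4q^{-128}.$$
Each $u\in U'$ has $M_u\le q^{124}$. So this case contributes at most $4q^{-4}\le q^{-2}$. ∎

### 4.2 The Construction

We build a layered graph $G_H$. For now, we use slope costs and allow vertices to coincide.

**Directions.** We also call the elements $c\in\Gamma$ *sectors*. Fix an injection $\iota:S_3\to\{0,1,2\}^2$ and define the injection
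$$g:\Gamma\to\mathbb Z^2,\qquad g(c)=\sum_{i=1}^{Tr}3^{i-1}\iota(c_i).$$
Let $Z=\{(i,i^2):1\le i\le q\}$. No three points of $Z$ are collinear. For $z\in Z$, put $y_{c,z}=Kg(c)+z$. Two such vectors have distance at most $2q^2$ if their sectors agree, and at least $K/2$ otherwise.

**Lattice.** Put $m=kK$, $N=mK^2$, and $\Xi=\{0,\dots,N-1\}^2\times\{0,\dots,m-1\}$. The *shadow* of $\xi\in\Xi$ for $(c,z)$ is
$$\tau_{c,z}(\xi)=\xi'-\xi_3\,y_{c,z}\in\mathbb Z^2 .$$
Tile $\mathbb Z^2$ by the translates of $\{0,\dots,m-1\}^2$ under $m\mathbb Z^2$, called *squares*. Divide each square into $k$ *strips* of $K\times m$ points, numbered by $\mathbb Z_k$. In each strip, fix a Hamiltonian path with unit steps. Let $\operatorname{idx}(\tau)\in\{0,\dots,mK-1\}$ be the position of $\tau$ on its path.

**Vertices.** For each $u\in U$, $a\in\Gamma$, and $\xi\in\Xi$, there is a lower vertex
$$(u,a,\xi)\quad\text{at the point}\quad\frac{(m\xi',\ \xi_3)}{m+\xi_3}.$$
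Its height is in $[0,\frac12)$. Upper vertices have the form
$$(c,z,v,B,h)\quad\text{at the point}\quad(m\,y_{c,z},\ 1),$$
where $B$ is a square and $h\in\mathbb Z_k$. We create only the upper vertices that receive an edge.

**Edges.** The lower vertex $(u,a,\xi)$ has one edge for each sector $c$, each $z\in Z$, and each neighbor $v$ of $u$, so its degree is $Kqs$. This edge has *shadow* $\tau=\tau_{c,z}(\xi)$ and *label* $b=\pi_{uv}(ca)$. If $\tau$ lies in strip $j$ of square $B$, the edge leads to $(c,z,v,B,b-j)$.

The slope of this edge is
$$(m+\xi_3)\,y_{c,z}-\xi'=m\,y_{c,z}-\tau .$$
The two expressions give the two facts about costs that we need.

- **(L)** At a lower vertex, two edges with the same $(c,z)$ have cost $0$. Two edges in the same sector have cost at most $4mq^2$. Two edges in different sectors have cost between $mK/2$ and $2m|y_{c,z}-y_{\tilde c,\tilde z}|$.
- **(U)** At an upper vertex, the cost of two edges is the distance between their shadows. In particular, it is at most $2m$.

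**Lemma 8.** *If $H$ is 3-colorable, then $G_H$ has a slope schedule of length $O(mK^2)$.*

*Proof.* A proper coloring induces a label $f(u)\in\Gamma$ for every $u$. For $t\in\Gamma$, the label $tf(u)$ arises by permuting the colors in coordinate $i$ with $t_i$. Therefore $\pi_{uv}(tf(u))$ depends only on $t$ and $v$. Call it $f_t(v)$.

We use one round for each $t\in\Gamma$. An edge of $(u,a,\xi)$ in sector $c$ belongs to the unique round with $ca=tf(u)$. In round $t$, this lower vertex uses only the sector $tf(u)a^{-1}$. The upper vertex $(c,z,v,B,h)$ uses only shadows in strip $f_t(v)-h$ of $B$.

*Within a round.* A *pass* draws independent uniform delays $\delta_z\in[0,mK]$ for $z\in Z$. It assigns the time $\delta_z+\operatorname{idx}(\tau_{c,z}(\xi))$ to the triple $(c,z,\xi)$. The triple is *clear* if its time differs by at least $4mq^2$ from the time of every $(c,\tilde z,\xi)$ with $\tilde z\ne z$.

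The pass scans, at these times, the edges of the round whose triples are clear. This is valid at lower vertices by (L). It is valid at upper vertices by (U), since each of them follows the path through one strip.

A triple fails to be clear with probability at most $q\cdot8mq^2/(mK)\le K^{-1/2}$. There are $KqN^2m\le K^{12}$ triples. Hence there are $25$ passes such that every triple is clear in at least one of them. Each pass lasts at most $2mK$, and pauses of $mK$ between passes suffice. So a round takes time $O(mK)$.

*Between rounds.* Order $\Gamma$ lexicographically, with coordinate $1$ least significant. Suppose that $i$ is the largest coordinate in which two consecutive rounds differ. The two sectors used by a lower vertex then agree in all coordinates above $i$, so their images under $g$ are within $3^i$ in the maximum norm. By (L) and (U), a pause of $4\cdot3^imK$ suffices. Every lower vertex has edges in every round, so the triangle inequality covers nonconsecutive rounds.

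A given $i$ occurs at most $K/6^{i-1}$ times. The pauses therefore total $O(mK^2)$, as do the $K$ rounds themselves. ∎

For the converse, we use the Loomis–Whitney inequality [10] in the following form. If a finite set in $\mathbb R^3$ has $n_1,n_2,n_3$ images under the projections along three linearly independent directions, then it has at most $\sqrt{n_1n_2n_3}$ points.

**Lemma 9.** *If $H$ is far, then every slope schedule of $G_H$ has length $\Omega(qmK^2)$.*

*Proof.* Divide time into half-open *windows* of length $mK/2$. By (L), a lower vertex uses at most one sector in a window. By (U), an upper vertex uses at most $mK/2$ distinct shadows in a window.

*Lists.* Fix a window and a sector $c$. Let $F(v,b,z)$ be the set of shadows of those edges with parameters $c,z,v$ and label $b$ that are scanned in the window. For fixed $z$, $v$, and a square $B$, there are at most $k$ upper vertices. At each of them, the shadow of an edge determines its label. Therefore
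$$\sum_b|F(v,b,z)\cap B|\le k\cdot mK/2=m^2/2. \tag{5}$$
For $\xi\in\Xi$, define
$$\Lambda_\xi(v)=\{b:\ \tau_{c,z}(\xi)\in F(v,b,z)\text{ for at least three }z\in Z\}.$$

*The moment bound.* We claim that $\mathbb E|\Lambda_\xi(v)|^{3/2}\le q^9$ for every $v$, where $\xi\in\Xi$ is uniform.

Partition $\Xi$ into *prisms* according to the square that contains $\xi'-\xi_3Kg(c)$. This vector lies in $(-N,N)^2$, so there are at most $(2N/m)^2=4|\Xi|/m^3$ prisms.

Fix a prism $\Pi$. For each $z$, the set $\tau_{c,z}(\Pi)$ meets at most $(q+1)(q^2+1)\le2q^3$ squares. Put
$$F_b=\sum_{z\in Z}|F(v,b,z)\cap\tau_{c,z}(\Pi)|,\qquad J_b=\{\xi\in\Pi:b\in\Lambda_\xi(v)\}.$$
By (5), $\sum_bF_b\le q^4m^2$.

The map $\tau_{c,z}$ is a projection along $(y_{c,z},1)$. Any three of these $q$ directions are linearly independent, because no three points of $Z$ are collinear. Applying the Loomis–Whitney inequality to each triple of directions gives $|J_b|\le\binom q3F_b^{3/2}$.

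On $\Pi$, the function $|\Lambda_\xi(v)|$ is the sum of the indicator functions of the sets $J_b$. The triangle inequality for the $3/2$-norm yields
$$\sum_{\xi\in\Pi}|\Lambda_\xi(v)|^{3/2}\le\Bigl(\sum_b|J_b|^{2/3}\Bigr)^{3/2}\le\frac{q^3}6\Bigl(\sum_bF_b\Bigr)^{3/2}\le\frac{q^9m^3}6 .$$
Summing over the prisms proves the claim.

*Counting scans.* Call a lower vertex *busy* if it scans more than $3s$ edges in the window. Let $(u,a,\xi)$ be busy in sector $c$. It has $q$ edges in this sector for each of the $s$ neighbors $v$ of $u$. So for more than $s/q$ neighbors, it scans at least three of these edges. For each such $v$, we have $\pi_{uv}(ca)\in\Lambda_\xi(v)$. Thus $ca$ is supported at $u$ by the lists $\Lambda_\xi$.

The map $a\mapsto ca$ is injective. By the claim and Lemma 7, at most $2|U||\Xi|/q^2$ lower vertices are busy in sector $c$. Summing over the $K$ sectors, at most a $2/q^2$-fraction of the $K|U||\Xi|$ lower vertices is busy in the window.

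A busy vertex scans at most $qs$ edges in the window. On average, a lower vertex therefore scans at most $3s+2s/q\le4s$ edges per window. Each has $Kqs$ edges, so at least $qK/4$ windows are needed. The length is at least $(qK/4-1)\,mK/2$. ∎

### 4.3 No Polylogarithmic Approximation in 3D

**Theorem 10.** *There is a constant $\gamma>0$ such that the following statements hold for MSC in 3D, even for bipartite graphs whose classes are separated by a plane.*

1. *For every sufficiently large constant $\Delta$, approximation within $\Delta^\gamma$ is NP-hard on graphs of maximum degree at most $\Delta$.*
2. *For every $\varepsilon>0$, a polynomial-time $2^{\log^{1-\varepsilon}n}$-approximation implies $\mathrm{NP}\subseteq\mathrm{DTIME}(2^{\operatorname{polylog}n})$.*
3. *A polynomial-time $n^{\gamma/\log\log n}$-approximation contradicts the Exponential Time Hypothesis.*

*Proof.* We first turn $G_H$ into a proper instance. Multiply all heights by an integer $W=2^{O(r)}$ that exceeds the norm of every slope. All slopes are divided by $W$ and now lie in $[-1,1]^2$. By (1), angular costs and slope costs agree within a factor of $3$.

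Next, separate coincident vertices by horizontal displacements so small that each angle changes by at most $\delta=1/(W|E|)$. Polynomially many bits suffice for this. The optimum changes by at most $|E|\delta=1/W$, because delaying the $i$-th scan by $i\delta$ converts a scan cover of either instance into one of the other. A horizontal plane still separates the two classes.

By Lemmas 8 and 9, the optimum is $O(mK^2/W)$ if $H$ is 3-colorable and $\Omega(qmK^2/W)$ if $H$ is far. The gap is $\Omega(q)=2^{\Omega(r)}$.

Lower vertices have degree $Kqs$. An upper vertex has degree at most $5^rKm^3$, by counting the choices of $u$, $a$, and $\xi$. So the maximum degree is $2^{O(r)}$. If $H$ has $\nu$ vertices, the size of the instance and the time to construct it are $\nu^{O(r)}$.

For statement 1, choose the largest $r$ for which the degree bound is at most $\Delta$. Then $r=\Theta(\log\Delta)$.

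For statement 2, choose $r=\lceil\log^{2/\varepsilon}\nu\rceil$. The construction takes quasipolynomial time. Moreover, $\log n=O(r^{1+\varepsilon/2})$, so $\log^{1-\varepsilon}n=o(r)$.

For statement 3, start from a 3-SAT formula with $\mu$ variables, so that $\nu=\mu^{O(1)}$. Choose $r=\lceil\sqrt\mu\rceil$. Then $\log n=O(r\log r)=o(\mu)$ and $\log n/\log\log n=O(r)$. For small $\gamma$, the approximation would decide the formula in time $2^{o(\mu)}$. ∎

The guarantees for trees and for bipartite graphs in 2D in [7], as well as our Theorem 6, compare a schedule with the time that a single vertex needs on its own. In 3D, this comparison must lose a polynomial factor, regardless of running time.

**Corollary 11.** *There are arbitrarily large bipartite instances in 3D with $\mathrm{OPT}\ge n^{\Omega(1)}\cdot L$.*

*Proof.* Take $H=K_4$, which is far because $\varepsilon_0\le1/6$, and let $r$ grow. Then $n=2^{O(r)}$.

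On its own, a lower vertex can visit its sectors in lexicographic order, spending at most $4mq^3\le mK$ in each. As in Lemma 8, the total slope cost is $O(mK^2)$. An upper vertex can traverse its whole square at cost at most $m^2\le mK^2$.

After the transformation in the proof of Theorem 10, we thus have $L=O(mK^2/W)$. Lemma 9 gives $\mathrm{OPT}=\Omega(q)\cdot L$. ∎

## 5 Conclusion and Open Problems

In three dimensions, the worst-case scan time is $\sqrt n$ up to a logarithmic factor. For individual instances, coordination can be polynomially expensive, and its cost is hard to approximate even when the chromatic number is two.

Several gaps remain. Is the logarithm in Theorem 3 necessary? It arises only from cutting the point sets into thin slabs. Which exponent of $\Delta$, between $\gamma$ and $1/3$, describes the best approximation factor? Is approximation within $n^{\Omega(1)}$ NP-hard? Finally, our hard instances rely on carefully chosen edge sets, and it would be interesting to know whether complete graphs in 3D admit a polylogarithmic approximation.
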